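\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2cm,nohead]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Local superlinear convergence of Powell's quasi-Newton method\\ for solving strongly regular Karush--Kuhn--Tucker systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sequential quadratic programming with Powell's damped BFGS update. This is the usual inexact form of Newton's method for the generalized equation $f(z)+F(z)\ni0$ that expresses the Karush--Kuhn--Tucker conditions. Its local convergence has been an open problem since 1978, because its matrices are positive definite while the Hessian of the Lagrangian may be indefinite. We prove that the method converges locally and $R$-superlinearly to every strongly regular local minimizer, from any positive definite initial matrix, with error at most $(C\log k/k)^{k/2}$ after $k$ iterations. Nothing is assumed about the generated sequences, and strict complementarity is not needed. The result holds for unit steps and for an $\ell_1$ line search with second-order correction. Without the correction we obtain $R$-linear convergence. An example shows that $Q$-superlinear convergence can fail.\\

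\noindent{\bf Keywords:} Newton's method, generalized equation, strong regularity, sequential quadratic programming, damped BFGS update.
\end{abstract}

\section{Introduction}\label{sec:int}
We study a quasi-Newton method for the generalized equation
\begin{equation}\label{eq:ge}
f(z)+F(z)\ni0,\qquad z=(x,\lambda),\quad f(z)=\big(\nabla_xL(x,\lambda),\,-g(x)\big),\quad F(z)=\{0\}\times N_\Lambda(\lambda).
\end{equation}
Here $\varphi:\Omega\to\R$ and $g:\Omega\to\R^m$ are defined on an open set $\Omega\subseteq\R^n$, and $L(x,\lambda)=\varphi(x)+\lambda^Tg(x)$. The set $\{1,\ldots,m\}$ is partitioned into $\cE$ and $\cI$, and $N_\Lambda$ is the normal cone mapping of $\Lambda=\{\lambda:\lambda_i\ge0,\ i\in\cI\}$. Thus \eqref{eq:ge} is the Karush--Kuhn--Tucker (KKT) system of the problem
\begin{equation}\label{eq:nlp}
\min\ \varphi(x)\quad\text{subject to}\quad g_i(x)=0\ \ (i\in\cE),\qquad g_i(x)\le0\ \ (i\in\cI).
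\end{equation}

Newton's method for \eqref{eq:ge} is sequential quadratic programming (SQP). In practice the Hessian of $L$ is commonly replaced by a positive definite matrix $B_k$, and one computes $(d_k,\lambda_{k+1})$ from
\begin{equation}\label{eq:qp}
\nabla_xL(x_k,\lambda_{k+1})+B_kd_k=0,\qquad g(x_k)+g'(x_k)d_k\in N_\Lambda(\lambda_{k+1}).
\end{equation}
These are the optimality conditions for minimizing $\nabla\varphi(x_k)^Td+\frac12d^TB_kd$ subject to the linearized constraints. The next point is $x_{k+1}=x_k+d_k$, or is found by a line search. Powell \cite{Powell78a} proposed the update
\begin{equation}\label{eq:upd}
B_{k+1}=U(B_k,s_k,y_k),\qquad s_k=x_{k+1}-x_k,\quad y_k=\nabla_xL(x_{k+1},\lambda_{k+1})-\nabla_xL(x_k,\lambda_{k+1}),
\end{equation}
where, for a fixed $\delta\in(0,1)$ (he took $\delta=0.2$),
\begin{equation}\label{eq:U}
\begin{gathered}
U(B,s,y)=B-\frac{Bss^TB}{s^TBs}+\frac{rr^T}{s^Tr},\qquad r=\theta y+(1-\theta)Bs,\\
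\theta=\frac{(1-\delta)s^TBs}{\max\{(1-\delta)s^TBs,\ s^TBs-s^Ty\}}.
\end{gathered}
\end{equation}
This damped BFGS formula is the textbook choice for SQP; see \cite[Chapter 18]{NocedalWright}.

The exact method is well understood under the strong regularity of Robinson \cite{Robinson80}. Its analysis goes back to Josephy \cite{Josephy79}; see also Bonnans \cite{Bonnans94}. Ferreira and Silva \cite{FerreiraSilva} proved a Kantorovich theorem for strongly regular generalized equations under a majorant condition, and they pointed to inexact versions as the ones relevant to computation. The classical theory of quasi-Newton versions \cite{Han76,Josephy79,Bonnans94} keeps $B_k$ close to the Hessian $H$ of the Lagrangian at the solution. For positive definite updates this is impossible when $H$ has a negative eigenvalue, which is a common situation at strongly regular minimizers.

Powell \cite{Powell78b} proved $R$-superlinear convergence of \eqref{eq:qp}--\eqref{eq:U} with unit steps for indefinite $H$. However, he made a priori hypotheses on the generated sequences, including the convergence of $\{x_k\}$. The survey \cite{BoggsTolle} records that no proof of local convergence was available, and we know of none that has appeared since. Convergence theorems have instead been obtained for modified methods, which approximate a reduced Hessian \cite{ColemanConn,NocedalOverton,ByrdNocedal91} or the Hessian of an augmented Lagrangian \cite{ByrdTapiaZhang}.

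We prove local $R$-superlinear convergence for Powell's update itself. The only regularity assumption is the one used for the exact method, and the initial matrix need not approximate $H$. The key observation is that the damped update preserves the inequality $B\succeq cH$, for $0<c\le1$, even when $H$ is indefinite. For a positive definite $H$ and no damping, this goes back to Fletcher \cite{Fletcher70}. As a consequence, one iteration can worsen the conditioning of $B_k$ by at most a bounded factor. Appreciable worsening needs a step with a sizable component normal to the constraints, and such a step is much shorter than its predecessor. This last dichotomy is familiar from \cite{Powell78b,NocedalOverton,ByrdNocedal91}. All other steps are controlled by a determinant potential, in the spirit of Byrd and Nocedal \cite{ByrdNocedal89} and of Rodomanov and Nesterov \cite{RodomanovNesterov}, who obtained rates of the form $(C/k)^{k/2}$ without constraints.

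Section~\ref{sec:pre} recalls strong regularity and proves three properties of the update. The main theorem is stated in Section~\ref{sec:main}. Individual iterations are analyzed in Section~\ref{sec:basic}, and the proof is completed in Section~\ref{sec:conv}. Section~\ref{sec:special} treats a positive definite Hessian and gives the example. Section~\ref{sec:fr} contains final remarks.

\section{Preliminaries}\label{sec:pre}
Vector norms are Euclidean, matrix norms are spectral, and $\succeq$ is the semidefinite order on symmetric matrices. Throughout, $z_*=(x_*,\lambda_*)$ solves \eqref{eq:ge}, and $\varphi$ and $g$ have Lipschitz continuous second derivatives near $x_*$. Put
\[
H:=\nabla^2_{xx}L(z_*),\qquad J:=\cE\cup\{i\in\cI:\lambda_{*,i}>0\},
\]
and let $A$ be the matrix with rows $\nabla g_i(x_*)^T$, $i\in J$, with $A=0$ if $J$ is empty. We use the following conditions:
\begin{itemize}
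\item[{\bf h1)}] the gradients $\nabla g_i(x_*)$ with $g_i(x_*)=0$ are linearly independent;
\item[{\bf h2)}] $u^THu>0$ for every nonzero $u\in\ker A$.
\end{itemize}
When $x_*$ is a local minimizer, {\bf h1} and {\bf h2} together are equivalent to strong regularity of $f+F$ at $z_*$ for $0$; see \cite[Theorem 6]{DontchevRockafellar}. We need only the following consequence of \cite[Theorems 2.1 and 4.1]{Robinson80}.

\begin{proposition}\label{pr:sr}
Under {\bf h1} and {\bf h2} there are $\varepsilon,C>0$ such that $\|z-z_*\|\le C\|u\|$ whenever $u\in f(z)+F(z)$, $\|z-z_*\|\le\varepsilon$ and $\|u\|\le\varepsilon$.
\end{proposition}

We turn to the update. Let $B\succ0$ and $s\ne0$. In \eqref{eq:U} we have $\theta\in(0,1]$, and the following identities are standard:
\begin{equation}\label{eq:std}
s^Tr=\max\{s^Ty,\delta s^TBs\},\qquad U(B,s,y)s=r,\qquad \det U(B,s,y)=\frac{s^Tr}{s^TBs}\det B.
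\end{equation}
The matrix $U(B,s,y)$ is positive definite, and it is unchanged when $s$ and $y$ are multiplied by the same positive number. Define
\[
q(B,s):=\frac{s^TBs}{\|s\|^2},\qquad \kappa(B):=\frac{\det(I+B)^2}{\det B}.
\]
Each eigenvalue $t$ of $B$ contributes a factor $(1+t)^2/t\ge\max\{4,t,1/t\}$ to $\kappa(B)$. Hence $\|B\|\le\kappa(B)$ and $\|B^{-1}\|\le\kappa(B)$. In particular, for symmetric $G,G'$ and $0<c\le1$,
\begin{equation}\label{eq:shift}
B\succeq cG\quad\Longrightarrow\quad B\succeq\frac{c}{1+\kappa(B)\|G'-G\|}\,G'.
\end{equation}

The first lemma is the central one. Note that $G$ may be indefinite.

\begin{lemma}\label{le:order}
Let $G$ be symmetric, $0<c\le1$, $B\succ0$ and $B\succeq cG$. For $s\ne0$ let $B_+=U(B,s,Gs)$. Then
\[
B_+\succeq cG,\qquad \kappa(B_+)\le\frac{(1+M)^2}{\delta}\,\kappa(B),\qquad\text{where } M:=\frac{4+2\|G\|}{c^2\delta}.
\]
\end{lemma}
\begin{proof}
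Write $D=B-cG\succeq0$, $y=Gs$, $a=s^TBs$ and $t=s^Tr$. Eliminating $y$ from $Ds=Bs-cy$ and $r=\theta y+(1-\theta)Bs$ gives
\[
Bs=a_1Ds+a_2r,\qquad a_1=\frac{\theta}{\theta+c(1-\theta)}\in(0,1],\qquad a_2=\frac{c}{\theta+c(1-\theta)}\in(0,1].
\]
In particular $a=a_1s^TDs+a_2t$. For any $u\in\R^n$, two applications of the Cauchy--Schwarz inequality yield
\[
(u^TBs)^2\le\Big(a_1\sqrt{s^TDs}\sqrt{u^TDu}+a_2|u^Tr|\Big)^2\le a\Big(a_1u^TDu+a_2\frac{(u^Tr)^2}{t}\Big).
\]
Therefore
\[
B_+-cG=D-\frac{Bss^TB}{a}+\frac{rr^T}{t}\succeq(1-a_1)D+(1-a_2)\frac{rr^T}{t}\succeq0.
\]

For the second claim, write $r=(\theta/c+1-\theta)Bs-(\theta/c)Ds$ and note that $\theta/c+1-\theta\le1/c$. Since $\theta s^Ty=t-(1-\theta)a\ge-(1-\theta)a$, we have $\theta s^TDs=\theta a-c\theta s^Ty\le a$. Also $a\le t/\delta$. Thus
\[
(u^Tr)^2\le\frac2{c^2}\big(a\,u^TBu+\theta^2s^TDs\,u^TDu\big)\le\frac{2t}{c^2\delta}\,u^T(B+D)u\le Mt\,u^T(I+B)u.
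\]
So $r^T(I+B)^{-1}r\le Mt$, and $\det(I+B_+)\le\det(I+B+rr^T/t)\le(1+M)\det(I+B)$. Finally, $\det B_+\ge\delta\det B$ by \eqref{eq:std}.
\end{proof}

The next lemma concerns the ideal pair $y=s$. It shows that $\kappa$ does not increase, and that a small decrease forces $Bs$ to be close to $s$.

\begin{lemma}\label{le:pot}
Let $B\succ0$, $s\ne0$, $\widehat B=U(B,s,s)$ and $\pi(B,s):=\log\kappa(B)-\log\kappa(\widehat B)$. Then $\pi(B,s)\ge0$. Moreover, there is $\pi_0>0$, depending only on $\delta$, such that if $\pi:=\pi(B,s)\le\pi_0$, then
\[
\widehat Bs=s,\qquad (q(B,s)-1)^2\le\frac{8\pi}\delta,\qquad (Bs-s)^T(I+\widehat B)^{-1}(Bs-s)\le\frac{8\pi}{\delta}\|s\|^2.
\]
\end{lemma}
\begin{proof}
Take $\|s\|=1$ and put $q=q(B,s)$ and $t=s^Tr=\theta+(1-\theta)q=\max\{1,\delta q\}$. Let
\[
B^\circ=B-Bss^TB/q\succeq0,\qquad u=Bs-qs,\qquad \omega=u^T(I+B^\circ)^{-1}u.
\]
Then $B^\circ s=0$, $u^Ts=0$ and $r=ts+(1-\theta)u$. Both $B$ and $\widehat B$ are rank-one modifications of $B^\circ$, so
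\[
\frac{\det(I+B)}{\det(I+B^\circ)}=1+q+\frac\omega q,\qquad \frac{\det(I+\widehat B)}{\det(I+B^\circ)}=1+t+\frac{(1-\theta)^2\omega}{t}.
\]
Together with \eqref{eq:std}, this gives
\begin{equation}\label{eq:pi}
e^{\pi}=\frac tq\left(\frac{1+q+\omega/q}{1+t+(1-\theta)^2\omega/t}\right)^2.
\end{equation}

Suppose $q>1/\delta$, so that $t=\delta q$. From $(1-\theta)q\le t$ we get $(1-\theta)^2/t\le(1-\theta)/q$ and $1-\theta\le(1+t)/(1+q)$. Hence the fraction in parentheses in \eqref{eq:pi} is at least $(1+q)/(1+t)$, and
\[
e^\pi\ge\delta\Big(\frac{1+q}{1+\delta q}\Big)^2\ge\frac{(1+\delta)^2}{4\delta}>1.
\]
Suppose instead $q\le1/\delta$, so that $t=\theta=1$. Then
\[
e^\pi=\frac{(1+q+\omega/q)^2}{4q}\ge1+\frac{(q-1)^2+\omega}{4q}.
\]
In both cases $\pi\ge0$. Choose $\pi_0\in(0,1]$ with $e^{\pi_0}<(1+\delta)^2/(4\delta)$. If $\pi\le\pi_0$, we are in the second case. Then $\widehat Bs=s$ and $(q-1)^2+\omega\le4q(e^\pi-1)\le8\pi/\delta$. Since $Bs-s=(q-1)s+u$ and $\widehat B\succeq B^\circ$, the last quadratic form in the statement is at most $(q-1)^2+\omega$.
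\end{proof}

\begin{lemma}\label{le:pert}
There is $C$, depending only on $n$ and $\delta$, with the following property. Let $\|y-s\|\le\xi\|s\|$ with $\xi\le1$, and put $\kappa=\kappa(B)$, $B_+=U(B,s,y)$ and $\widehat B=U(B,s,s)$. Then
\[
\|B_+-\widehat B\|\le C\kappa^4\xi,\qquad \log\kappa(B_+)\le\log\kappa-\pi(B,s)+C\kappa^4\xi.
\]
\end{lemma}
\begin{proof}
Take $\|s\|=1$, and regard $\theta$, $r$ and $t=s^Tr$ as functions of $y$ on the ball $\|y-s\|\le1$. Since $s^TBs\ge1/\kappa$, the function $\theta$ is $C\kappa$-Lipschitz. Hence $r$ is $C\kappa^2$-Lipschitz, and $\|r\|\le C\kappa$. By \eqref{eq:std}, $t$ is $1$-Lipschitz and $t\ge\delta/\kappa$. Thus $rr^T/t$ is $C\kappa^4$-Lipschitz, which is the first claim. The second follows because $\log\det(I+\cdot)$ is $n$-Lipschitz on positive semidefinite matrices, and $\log\det B_+-\log\det B=\log t-\log s^TBs$ is $(\kappa/\delta)$-Lipschitz in $y$.
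\end{proof}

\section{Local convergence theorem for Powell's method}\label{sec:main}
To state the theorem we specify how $x_{k+1}$ is obtained. Fix $\mu>\max_i|\lambda_{*,i}|$ and $\sigma\in(0,1/2)$, and consider the $\ell_1$ merit function of Han \cite{Han77}:
\[
P(x):=\varphi(x)+\mu V(x),\qquad V(x):=\sum_{i\in\cE}|g_i(x)|+\sum_{i\in\cI}\max\{g_i(x),0\}.
\]
Write $v_k:=g(x_k)+g'(x_k)d_k$ and $\Delta_k:=\mu V(x_k)-\nabla\varphi(x_k)^Td_k$. We set
\[
x_{k+1}=x_k+\alpha_kd_k+\alpha_k^2\hat d_k
\]
according to one of three rules.
\begin{itemize}
\item[{\bf r1)}] {\it Unit steps:} $\alpha_k=1$ and $\hat d_k=0$.
\item[{\bf r2)}] {\it Line search:} $\hat d_k=0$, and $\alpha_k$ is the first $\alpha\in\{1,1/2,1/4,\ldots\}$ satisfying
\begin{equation}\label{eq:armijo}
P(x_k+\alpha d_k+\alpha^2\hat d_k)\le P(x_k)-\sigma\alpha\Delta_k.
\end{equation}
\item[{\bf r3)}] {\it Line search with second-order correction,} a variant of \cite{MaynePolak}: $\alpha_k$ is chosen as in {\bf r2}, but $\hat d_k$ is the least-norm solution of
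\[
g_i(x_k+d_k)+\nabla g_i(x_k)^T\hat d=v_{k,i},\qquad i\in\cA_k:=\cE\cup\{i\in\cI:v_{k,i}\ge-\|d_k\|\}.
\]
\end{itemize}
The method stops if $d_k=0$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $z_*$ solve \eqref{eq:ge} and satisfy {\bf h1} and {\bf h2}. Fix one of the rules {\bf r1}--{\bf r3} and any $b\ge1$. There are positive constants $\rho,c,\gamma,C$ such that, whenever
\[
\|x_0-x_*\|\le\rho,\qquad b^{-1}I\preceq B_0\preceq bI,
\]
the method \eqref{eq:qp}--\eqref{eq:U} is well defined. Either it stops with $(x_k,\lambda_{k+1})=z_*$, or it generates infinite sequences for which the errors $e_k:=\|x_k-x_*\|+\|\lambda_{k+1}-\lambda_*\|$ and the matrices satisfy
\begin{equation}\label{eq:lin}
e_k\le Ce^{-\gamma k},\qquad B_k\succeq cH,\qquad \|B_k\|+\|B_k^{-1}\|\le C\big|\log\|d_k\|\big|^C,\qquad k=0,1,\ldots.
\end{equation}
Under {\bf r1} or {\bf r3} the convergence is $R$-superlinear:
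\begin{equation}\label{eq:super}
e_k\le\Big(\frac{C\log k}{k}\Big)^{k/2},\qquad k=2,3,\ldots.
\end{equation}
\end{theorem}

\begin{remark}
The inequality $B_k\succeq cH$ shows that the restrictions of $B_k$ to $\ker A$ are uniformly positive definite. This property is a conclusion here, not a hypothesis. Under {\bf r2} unit steps may be rejected arbitrarily near the solution (the Maratos effect), which is why the correction is used for \eqref{eq:super}.
\end{remark}

\begin{remark}
The radius $\rho$ depends on $B_0$ only through $b$. So consider a run started anywhere that has a subsequence converging to $x_*$, along which $B_k$ and $B_k^{-1}$ are bounded. The theorem implies that the whole run converges to $x_*$, and does so $R$-superlinearly under {\bf r1} or {\bf r3}.
\end{remark}

From now on the hypotheses of the theorem are in force. By {\bf h2}, the matrix $W=H+\nu A^TA$ is positive definite for some $\nu\ge0$. The method is invariant under the change of variables $x\mapsto W^{1/2}x$, except that {\bf r3} refers to the original norm. That norm enters our proof only through estimates that survive passage to an equivalent norm. We may therefore assume
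\begin{equation}\label{eq:norm}
H+\nu A^TA=I.
\end{equation}

\subsection{Basic results}\label{sec:basic}
In this subsection, $C$ and the constants implicit in $O(\cdot)$ depend only on the problem and on $\delta,\mu,\sigma$. A pair $(x,B)$ with $B\succ0$ is called {\it admissible} if
\[
\kappa(B)^2\|x-x_*\|\le\varepsilon_0,
\]
where $\varepsilon_0>0$ is a constant of the same kind, small enough for the three lemmas below. We omit the iteration index, and write $\kappa=\kappa(B)$, $(d,\lambda_+)$ for a solution of \eqref{eq:qp}, and $v=g(x)+g'(x)d$.

\begin{lemma}\label{le:qp}
If $(x,B)$ is admissible, then \eqref{eq:qp} has a unique solution. It satisfies $v_i=0$ for $i\in J$, and
\begin{equation}\label{eq:two}
\|d\|\le C\kappa\|x-x_*\|,\qquad \|x-x_*\|+\|\lambda_+-\lambda_*\|\le C\kappa\|d\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $e=\|x-x_*\|$. By {\bf h1} there is $\bar d=O(e)$ with $g_i(x)+\nabla g_i(x)^T\bar d=0$ for all $i$ active at $x_*$. This vector is feasible for the quadratic program, which therefore has a unique minimizer $d$ and at least one multiplier.

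On the feasible set of that program we have
\[
\nabla\varphi(x)^Td\ge\nabla_xL(x,\lambda_*)^Td+\lambda_*^Tg(x),
\]
with equality at $\bar d$. Also $\nabla_xL(x,\lambda_*)=O(e)$. Comparing the objective values at $d$ and $\bar d$ gives $\|d\|^2/(2\kappa)\le Ce\|d\|+C\kappa e^2$. This proves the first estimate.

Consequently the constraints inactive at $x_*$ are inactive in the quadratic program, and their multipliers vanish. By {\bf h1}, the equation $g'(x)^T(\lambda_+-\lambda_*)=-\nabla_xL(x,\lambda_*)-Bd$ determines $\lambda_+$ uniquely and gives $\|\lambda_+-\lambda_*\|\le C\kappa^2e\le C\varepsilon_0$. Hence $\lambda_{+,i}>0$ for $i\in J\cap\cI$, and so $v_i=0$ on $J$.

Finally, at $z=(x+d,\lambda_+)$ the set $f(z)+F(z)$ contains $\big(\nabla_xL(x+d,\lambda_+),\,v-g(x+d)\big)$. This vector is $O(\kappa\|d\|)$ by \eqref{eq:qp}. Proposition~\ref{pr:sr} gives the second estimate.
\end{proof}

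In particular $\kappa\|d\|\le C\varepsilon_0$, and $d=0$ implies $(x,\lambda_+)=z_*$. The next lemma contains all that we need from the three rules.

\begin{lemma}\label{le:rule}
There are $\bar\alpha\in(0,1]$ and $q_0\in(0,1)$ with the following properties. If $(x,B)$ is admissible and $d\neq0$, then the next point is well defined and has the form $x'=x+\alpha p$, where $\alpha\in(0,1]$ and
\begin{equation}\label{eq:rule}
\|p-d\|\le C\|d\|^2,\qquad (1-\alpha)|g_i(x)|\le C\|d\|^2\quad(i\in J).
\end{equation}
If $q(B,d)\ge q_0$, then $\alpha\ge\bar\alpha$, and under {\bf r1} or {\bf r3} even $\alpha=1$. The next matrix is $B'=U(B,p,Gp)$ for a symmetric matrix $G$, and
\begin{equation}\label{eq:G}
\|x'-x_*\|+\|G-H\|\le C\kappa\|d\|.
\end{equation}
\end{lemma}
\begin{proof}
The set $\cA$ in {\bf r3} contains only constraints active at $x_*$. By {\bf h1}, $\hat d$ exists and is $O(\|d\|^2)$. Put $p=d+\alpha\hat d$ and $G=\int_0^1\nabla^2_{xx}L(x+\tau\alpha p,\lambda_+)\,d\tau$. Then $s=\alpha p$ and $y=\alpha Gp$, and \eqref{eq:G} follows from \eqref{eq:two}. It remains to study $\alpha$ under {\bf r2} and {\bf r3}.

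Using \eqref{eq:qp} and $\lambda_+^Tv=0$, we find
\begin{equation}\label{eq:Delta}
\Delta=d^TBd+\mu V(x)-\lambda_+^Tg(x)\ge d^TBd+\frac1C\sum_{i\in J}|g_i(x)|.
\end{equation}
The inequality holds because $\mu-|\lambda_{+,i}|$ is bounded away from zero for all $i$, and so is $\lambda_{+,i}$ for $i\in J\cap\cI$. Taylor's formula and the feasibility of $d$ give
\[
P(x+\alpha d+\alpha^2\hat d)\le P(x)-\alpha\Delta+C\alpha^2\|d\|^2,\qquad 0\le\alpha\le1.
\]
So \eqref{eq:armijo} holds whenever $C\alpha\|d\|^2\le(1-\sigma)\Delta$. It follows that the accepted step length is at least $\min\{1,q(B,d)/C\}$. It also follows that $\alpha<1$ forces $\Delta\le C\|d\|^2$, which with \eqref{eq:Delta} proves \eqref{eq:rule}.

Under {\bf r3}, let $\hat x=x+d+\hat d$. For $i\in\cA$ we have $g_i(\hat x)=v_i+O(\|d\|^3)$. For $i\notin\cA$ we have $g_i(\hat x)=v_i+O(\|d\|^2)<0$ and $\lambda_{+,i}=0$. Thus $V(\hat x)$ and $\lambda_+^Tg(\hat x)$ are $O(\|d\|^3)$, and
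\[
P(\hat x)=L(\hat x,\lambda_+)+O(\|d\|^3)=L(x,\lambda_+)-d^TBd+\tfrac12d^THd+O(\kappa\|d\|^3).
\]
By \eqref{eq:Delta} and \eqref{eq:norm}, this is at most $P(x)-\Delta+(\frac12+C\varepsilon_0)\|d\|^2$. Fix $q_0<1$ with $(1-\sigma)q_0>1/2$. Since $\Delta\ge q(B,d)\|d\|^2$, the value $\alpha=1$ is accepted when $q(B,d)\ge q_0$ and $\varepsilon_0$ is small.
\end{proof}

We now compare two consecutive iterations. Primes on $x,B,d,v,\lambda_+$ refer to the second one.

\begin{lemma}\label{le:consec}
Suppose that $(x,B)$ and $(x',B')$ are admissible and $d\ne0$. Let $K\ge\max\{\kappa(B),\kappa(B')\}$ and $w:=d'-(1-\alpha)d$. Then
\begin{gather}
\|d'\|\le CK^2\|d\|,\qquad \|Ad'\|\le C\|d\|^2+C\kappa(B')\|d'\|^2,\qquad \|Aw\|\le CK^3\|d\|^2,\label{eq:cons1}\\
w^TB'w\le w^T\big(Bp-\alpha Gp-(1-\alpha)B'p\big)+CK^3\|d\|^3.\label{eq:cons2}
\end{gather}
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{eq:two} and \eqref{eq:G}. It implies $\|w\|\le CK^2\|d\|$ and, by \eqref{eq:two}, $\|\lambda'_+-\lambda_+\|\le CK^3\|d\|$.

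For $i\in J$ we have $v_i=v_i'=0$. Hence, by \eqref{eq:rule},
\[
-\nabla g_i(x')^Td'=g_i(x')=(1-\alpha)g_i(x)+O(\|d\|^2)=O(\|d\|^2).
\]
Replacing $\nabla g_i(x')$ by $\nabla g_i(x_*)$ and using \eqref{eq:two} at $x'$ gives the second estimate. Next, Taylor's formula gives
\begin{equation}\label{eq:gw}
g'(x')w=v'-g(x')-(1-\alpha)g'(x')d=v'-v+O(\|d\|^2).
\end{equation}
The components in $J$, together with \eqref{eq:G}, give the third estimate.

We have $\nabla_xL(x',\lambda_+)=-Bd+\alpha Gp$. So \eqref{eq:qp} at $x'$ reads $B'd'=Bd-\alpha Gp-g'(x')^T(\lambda'_+-\lambda_+)$. Therefore
\[
B'w=Bp-\alpha Gp-(1-\alpha)B'p-g'(x')^T(\lambda'_+-\lambda_+)+O(K\|d\|^2).
\]
Multiply by $w^T$ and use \eqref{eq:gw}. Since $N_\Lambda$ is monotone, $(\lambda'_+-\lambda_+)^T(v'-v)\ge0$, and \eqref{eq:cons2} follows.
\end{proof}

\subsection{Convergence analysis}\label{sec:conv}
Constants may now depend also on $b$, but never on $x_0$ or on the iteration index. Let $\bar\kappa$ bound $\kappa(B_0)$ over all matrices $B_0$ allowed in the theorem, and put
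\[
c:=\frac1{2\bar\kappa},\qquad \gamma:=-\log\Big(1-\frac{\bar\alpha}2\Big),\qquad \Gamma:=\log\bar\kappa+\Gamma_0+1.
\]
Here $\Gamma_0$ is the logarithm of the factor $(1+M)^2/\delta$ in Lemma~\ref{le:order}, evaluated for this $c$ and for $\|G\|=\|H\|+1$.

We call the index $k$ {\it fast} if $k=0$ or $\|d_k\|\le\|d_{k-1}\|^{3/2}$, and {\it slow} otherwise. Let $j_k$ be the number of fast indices in $\{0,\ldots,k\}$. With $p_k,G_k$ as in Lemma~\ref{le:rule}, define
\[
\kappa_k:=\kappa(B_k),\quad \pi_k:=\pi(B_k,p_k),\quad R_k:=-\log\|d_k\|,\quad K_k:=e^{\Gamma j_k},\quad \zeta_k:=K_k^5\|d_k\|^{1/3}.
\]
We say that the run is {\it controlled up to $k$} if, for $i=0,\ldots,k$, the pair $(x_i,B_i)$ is admissible, $d_i\ne0$, and
\begin{equation}\label{eq:ctrl}
R_i\ge\gamma i+\frac{R_0}2\Big(\frac54\Big)^{j_i-1}.
\end{equation}
In that case
\begin{equation}\label{eq:zeta}
\sum_{i=0}^k\zeta_i\le\zeta:=\frac1{1-e^{-\gamma/3}}\,\sup_{j\ge1}\,\exp\Big(5\Gamma j-\frac{R_0}6\Big(\frac54\Big)^{j-1}\Big).
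\end{equation}
By \eqref{eq:two}, $R_0\to\infty$ and hence $\zeta\to0$ as $\rho\to0$, uniformly in $x_0$ and $B_0$. Each smallness requirement below is a condition on $\zeta$ or $R_0$ that does not involve $k$. We take $\rho$ small enough to meet all of them.

\begin{lemma}\label{le:mat}
If the run is controlled up to $k$, then for $i=0,\ldots,k$,
\begin{equation}\label{eq:budget}
B_{i+1}\succeq cH,\qquad \log\kappa_{i+1}+\sum_{l\le i,\ l\ \mathrm{slow}}\pi_l\le\Gamma j_i.
\end{equation}
In particular $\kappa_i,\kappa_{i+1}\le K_i$. If $i$ is slow, then also
\begin{equation}\label{eq:xi}
\|G_ip_i-p_i\|\le C\kappa_i\|d_i\|^{1/3}\|p_i\|.
\end{equation}
\end{lemma}
\begin{proof}
If $i$ is slow, then $\|d_{i-1}\|^2<\|d_i\|^{4/3}$. By \eqref{eq:cons1} and \eqref{eq:rule}, $\|Ap_i\|\le C\kappa_i\|d_i\|^{4/3}$. By \eqref{eq:norm}, $G_ip_i-p_i=(G_i-H)p_i-\nu A^TAp_i$. So \eqref{eq:xi} follows from \eqref{eq:G}.

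We prove \eqref{eq:budget} by induction, together with
\[
B_i\succeq c_iH,\qquad c_i:=2c\prod_{l<i}(1+C_0\zeta_l)^{-2},
\]
where $C_0$ is the constant in \eqref{eq:G}. By \eqref{eq:zeta}, $c\le c_i\le1$ for $i\le k+1$. Initially $\kappa_0\le K_0$ and $B_0\succeq I/\bar\kappa\succeq2cH$.

Suppose $\kappa_i\le K_i$ and $B_i\succeq c_iH$. By \eqref{eq:G},
\[
K_i\|G_i-H\|\le C_0\zeta_i.
\]
Hence \eqref{eq:shift} gives $B_i\succeq c'G_i$, where $c'=c_i/(1+C_0\zeta_i)\ge c$. Lemma~\ref{le:order} then gives $B_{i+1}\succeq c'G_i$ and $\log\kappa_{i+1}\le\log\kappa_i+\Gamma_0$. If $i$ is slow, Lemma~\ref{le:pert} and \eqref{eq:xi} give the better estimate
\[
\log\kappa_{i+1}\le\log\kappa_i-\pi_i+C\zeta_i.
\]
We add these estimates, using the first for fast indices and the second for slow ones. The left side of the second inequality in \eqref{eq:budget} is then at most $\log\bar\kappa+\Gamma_0j_i+C\zeta\le\Gamma j_i$. Since $\pi_l\ge0$, this implies $\kappa_{i+1}\le K_i$. A second application of \eqref{eq:shift} now gives $B_{i+1}\succeq c_{i+1}H$.
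\end{proof}

\begin{lemma}\label{le:step}
If the run is controlled up to $k$, then $(x_{k+1},B_{k+1})$ is admissible and
\begin{equation}\label{eq:crude}
\|d_{k+1}\|\le CK_k^2\|d_k\|.
\end{equation}
There is a constant $C_1$ such that, if $k$ is slow and $\pi_k\le\pi_0$, then
\begin{equation}\label{eq:contr}
\|d_{k+1}\|\le\big(1-\alpha_k+C_1(\sqrt{\pi_k}+\zeta_k)\big)\|d_k\|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:G} and Lemma~\ref{le:mat}, $\kappa_{k+1}^2\|x_{k+1}-x_*\|\le CK_k^3\|d_k\|\le C\zeta\le\varepsilon_0$. So Lemma~\ref{le:consec} applies with $K=K_k$, and it gives \eqref{eq:crude}. We use the notation of that lemma.

Let $k$ be slow with $\pi_k\le\pi_0$, and put $\widehat B=U(B,p,p)$. Lemma~\ref{le:pert} and \eqref{eq:xi} give $\|B'-\widehat B\|\le C\zeta_k$. In particular $I+\widehat B\preceq2(I+B')$. Since $\widehat Bp=p$ by Lemma~\ref{le:pot},
\[
Bp-\alpha Gp-(1-\alpha)B'p=(Bp-p)+\alpha(p-Gp)+(1-\alpha)(\widehat B-B')p.
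\]
The last two terms are $O(\zeta_k\|d\|)$. Let $Y^2=w^T(I+B')w$. Lemma~\ref{le:pot} and the Cauchy--Schwarz inequality give $|w^T(Bp-p)|\le C\sqrt{\pi_k}\,\|d\|Y$. Hence \eqref{eq:cons2} yields
\[
w^TB'w\le C(\sqrt{\pi_k}+\zeta_k)\|d\|Y+C\zeta_k^2\|d\|^2.
\]
On the other hand, \eqref{eq:norm}, $B'\succeq cH$ and \eqref{eq:cons1} give
\[
\|w\|^2=w^THw+\nu\|Aw\|^2\le c^{-1}w^TB'w+C\zeta_k^2\|d\|^2.
\]
Combining the two estimates, $Y^2\le C(\sqrt{\pi_k}+\zeta_k)\|d\|Y+C\zeta_k^2\|d\|^2$. Therefore $\|w\|\le Y\le C_1(\sqrt{\pi_k}+\zeta_k)\|d\|$. Since $d'=(1-\alpha)d+w$, this proves \eqref{eq:contr}.
\end{proof}

Fix $\pi_1\in(0,\pi_0]$ so small that $\sqrt{8\pi_1/\delta}\le(1-q_0)/2$ and $C_1\sqrt{\pi_1}\le\bar\alpha/4$. Call an index $i$ {\it good} if it is slow and $\pi_i\le\pi_1$.

Suppose the run is controlled up to $k$, and let $i\le k$ be good. By \eqref{eq:rule}, $|q(B_i,d_i)-q(B_i,p_i)|\le C\kappa_i\|d_i\|\le C\zeta$. So Lemma~\ref{le:pot} gives $q(B_i,d_i)\ge q_0$. Lemma~\ref{le:rule} and \eqref{eq:contr} then imply
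\begin{equation}\label{eq:good}
\|d_{i+1}\|\le e^{-\gamma}\|d_i\|,\qquad\text{and under {\bf r1} or {\bf r3},}\qquad \|d_{i+1}\|\le C(\pi_i+\zeta_i)^{1/2}\|d_i\|.
\end{equation}
Moreover, \eqref{eq:budget} shows that
\begin{equation}\label{eq:count}
\#\{i\le k: i\text{ is not good}\}\le(1+\Gamma/\pi_1)\,j_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For small $\rho$ the pair $(x_0,B_0)$ is admissible. Unless the method stops at once, the run is controlled up to $0$. Suppose it is controlled up to $k$. By Lemma~\ref{le:step}, the next pair is admissible. If $d_{k+1}=0$, the method stops at $z_*$ by Lemma~\ref{le:qp}. Otherwise we must prove \eqref{eq:ctrl} for $k+1$.

Put $j=j_{k+1}$ and estimate $R_{i+1}-R_i$ for $i=0,\ldots,k$.
\begin{itemize}
\item If $i+1$ is fast, the increment is at least $R_i/2$. There are $j-1$ such indices $i$. The $l$-th of them has $j_i=l$, so by \eqref{eq:ctrl} its increment is at least $(R_0/4)(5/4)^{l-1}$.
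\item If $i+1$ is slow and $i$ is good, the increment is at least $\gamma$, by \eqref{eq:good}.
\item In the remaining cases the increment is at least $-Cj$, by \eqref{eq:crude}. There are at most $Cj$ such cases, by \eqref{eq:count}.
\end{itemize}
Adding up, we obtain
\[
R_{k+1}\ge R_0+\frac{R_0}4\sum_{l=1}^{j-1}\Big(\frac54\Big)^{l-1}+\gamma(k+1)-Cj^2=\gamma(k+1)+R_0\Big(\frac54\Big)^{j-1}-Cj^2.
\]
For large $R_0$ we have $Cj^2\le(R_0/2)(5/4)^{j-1}$ for all $j\ge1$. This proves \eqref{eq:ctrl} for $k+1$. Thus the method is well defined, and an infinite run is controlled up to every $k$.

By \eqref{eq:two}, Lemma~\ref{le:mat} and \eqref{eq:ctrl}, for large $R_0$,
\begin{equation}\label{eq:err}
e_k\le CK_k\|d_k\|\le C\exp\big(-\gamma k-(5/4)^{j_k-1}\big).
\end{equation}
This is the first assertion in \eqref{eq:lin}. The second is contained in Lemma~\ref{le:mat} and its proof. The third follows from $\kappa_k\le e^{\Gamma j_k}$ and $(5/4)^{j_k-1}\le R_k$.

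Now assume {\bf r1} or {\bf r3}. Since $e_k$ is bounded, it suffices to prove \eqref{eq:super} for large $k$. If $j_k>1+9\log k$, then \eqref{eq:err} gives $e_k\le Ce^{-k^2}$, which is enough.

Otherwise $K_k\le k^C$, and by \eqref{eq:count} the number $N$ of good indices $i<k$ is at least $k-C\log k$. By \eqref{eq:crude}, the product of the ratios $\|d_{i+1}\|/\|d_i\|$ over the other indices $i<k$ is at most $\exp(C\log^2k)$. Over the good indices, $\sum(\pi_i+\zeta_i)\le C\log k$ by \eqref{eq:budget} and \eqref{eq:zeta}. Hence \eqref{eq:good} and the arithmetic--geometric mean inequality give
\[
e_k\le CK_k\|d_k\|\le\exp(C\log^2k)\Big(\frac{C\log k}{N}\Big)^{N/2}\le\exp(C\log^2k)\Big(\frac{C\log k}{k}\Big)^{k/2}.
\]
The prefactor is absorbed by enlarging $C$, and \eqref{eq:super} follows.
\end{proof}

\section{Special cases}\label{sec:special}
We examine two situations, which show when Theorem~\ref{th:main} can be strengthened to $Q$-superlinear convergence and when it cannot.

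\subsection{Powell's method under a positive definite Hessian}
The classical results for positive definite updates \cite{Han76} assume that $H\succ0$ and that $B_0$ is close to $H$. The second assumption can be dropped.

\begin{corollary}\label{co:pd}
In Theorem~\ref{th:main}, suppose that $H\succ0$ and that {\bf r1} or {\bf r3} is used. For small $\rho$, every infinite run has $B_k$ and $B_k^{-1}$ bounded, satisfies $e_k\le(C/k)^{k/2}$ for $k\ge1$, and converges $Q$-superlinearly in $x$.
\end{corollary}
\begin{proof}
Take $\nu=0$ in \eqref{eq:norm}. Then \eqref{eq:xi} holds for every $i$, by \eqref{eq:G}. The defining inequality of a slow index was used only to obtain \eqref{eq:xi}. We may therefore repeat Section~\ref{sec:conv} with all indices $k\ge1$ declared slow, so that $j_k=1$.

Now $\kappa_k$ is bounded, $\sum(\pi_k+\zeta_k)\le C$, and all but a bounded number of indices are good. The last step of the proof of the theorem gives the stated rate. By \eqref{eq:good}, $\|d_{k+1}\|/\|d_k\|\to0$, and by \eqref{eq:two}, $\|d_k\|$ is comparable to $\|x_k-x_*\|$.
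\end{proof}

\subsection{Powell's method under an indefinite Hessian}
The convergence and boundedness conclusions of Corollary~\ref{co:pd} fail without the assumption on $H$.

\begin{proposition}\label{pr:ex}
Let $\delta=0.2$. There is a problem \eqref{eq:nlp} in $\R^2$, with $C^\infty$ data and one equality constraint, that satisfies {\bf h1} and {\bf h2} at $z_*=0$ and has a run with unit steps for which
\[
x_k\to0,\qquad \limsup_{k\to\infty}\frac{\|x_{k+1}\|}{\|x_k\|}\ge\frac15,\qquad \sup_k\|B_k^{-1}\|=\infty.
\]
\end{proposition}
\begin{proof}
Write $x=(t,u)$ and take
\[
\varphi(t,u)=\tfrac12t^2-\tfrac12u^2+\psi(t),\qquad g(t,u)=u-\chi(t),
\]
where $\psi$ and $\chi$ are smooth and flat at $0$. Then $H=\diag(1,-1)$, and {\bf h1} and {\bf h2} hold. We build $\psi$ and $\chi$ as sums of bumps, with $\chi'=0$ at every iterate. An iteration is then given by
\[
d_2=-g(x),\qquad d_1=-\frac{\partial_t\varphi(x)+B_{12}d_2}{B_{11}},\qquad y=\nabla\varphi(x+d)-\nabla\varphi(x).
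\]

Suppose that the $j$-th cycle starts at a point $(a,0)$, with $a\ne0$ outside the supports of the bumps, and with
\[
\beta:=B_{11}\in[5/4,7/4],\qquad \eta:=\det B/\beta\le(2/3)^j.
\]
For $j=0$, take any $a\ne0$ and $B_0=\diag(3/2,1)$. Put $\tau=a(1-1/\beta)$. Add to $\psi$ and $\chi$ bumps supported in $|t-\tau|\le|a|/10$ which, near $\tau$, equal $\epsilon(t-\tau)$ and $t_*/2$ respectively. Here
\[
t_*:=-\frac{\beta\epsilon}{1-\epsilon\beta/a},
\]
and $\epsilon\ne0$ is small. The expansions below are for $\epsilon\to0$ with $a$ and $B$ fixed. For small $\epsilon$ all three updates have $\theta=1$.

The first step leads to $(\tau,0)$, with $y=(-a/\beta+\epsilon,0)$. The new matrix is $\diag(1-\epsilon\beta/a,\eta)$.

The second step leads to $(t_*,t_*/2)$, with $s=(t_*-\tau,t_*/2)$ and $y=(t_*-\tau-\epsilon,-t_*/2)$. The new matrix is $\widetilde B=\diag(1,\eta)+O(\epsilon)$, and the equation $\widetilde Bs=y$ gives
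\[
\widetilde B_{11}=1+\frac\epsilon\tau+O(\epsilon^2),\qquad \widetilde B_{12}=\frac{(1+\eta)t_*}{2\tau}+O(\epsilon^2).
\]

The third step leads to $(a_+,0)$, where
\[
a_+=\frac{t_*(\widetilde B_{11}-1)+\widetilde B_{12}t_*/2}{\widetilde B_{11}}=\frac{\beta\epsilon^2}{\tau}\Big(\frac{(1+\eta)\beta}{4}-1\Big)+O(\epsilon^3)\ne0.
\]
In this step $s=-t_*\big((1,1/2)+O(\epsilon)\big)$ and $y=Hs$. So the new values of $\beta$ and $\eta$ are
\[
\beta_+=\frac73-\frac1{1+\eta/4}+O(\epsilon)\in\Big[\frac54,\frac74\Big],\qquad \eta_+=\frac{3\eta}{4(1+\eta/4)\beta_+}+O(\epsilon)\le\frac23\eta.
\]

Choose $\epsilon$ so small that these statements hold, that $|a_+|<|t_*|<|a|/10$, and that both bumps have $C^j$ norm at most $2^{-j}$. The bumps of this cycle are supported where $1/10\le t/a<1$, so no bump affects any iterate other than its own center. The cycle can thus be repeated indefinitely, and the resulting sums $\psi,\chi$ are smooth and flat at $0$.

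The iterates tend to $0$. The first step of each cycle multiplies the error by $1-1/\beta\ge1/5$. At the start of the $j$-th cycle, $(B^{-1})_{22}=1/\eta\ge(3/2)^j$.
\end{proof}

\section{Final remarks}\label{sec:fr}
Strong regularity at a local minimizer, the standard hypothesis for the exact Newton method, also suffices for local $R$-superlinear convergence of SQP with Powell's update. Proposition~\ref{pr:ex} shows that the conclusion cannot be improved to $Q$-superlinear convergence, and that the matrices need not remain uniformly positive definite.

The theorem is local. Its radius depends on a bound for $B_0$ and $B_0^{-1}$, and we make no claim about convergence from remote starting points. Our line searches use a fixed penalty parameter, rather than the varying weights of \cite{Powell78a}. We do not know whether the factor $\log k$ in \eqref{eq:super} can be removed, or whether the theorem survives when {\bf h2} is weakened to positivity of $H$ on the critical cone.

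\end{document}
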